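\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Norman involutions and the Smith normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In prime characteristic $p$, the Jordan form of the tensor product of two
unipotent Jordan blocks of degrees $r\le s$ is encoded by Norman's permutation
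$\pi(r,s,p)$ of $\{1,\dots,r\}$. Glasby, Praeger and Xia proved that, as $s$
varies, these permutations generate the wreath product $\Sy_a\wr\D_b$, where
$b$ is the $p$-part of $r$ and $a=r/b$. We give a short proof from first
principles. It uses no decomposition algorithm, and its only explicit
calculation is the Smith normal form of one $2\times2$ matrix. It also shows
that three of the permutations generate the group. As a supplement, we derive
the known criterion for $\pi(r,s,p)$ to be trivial from the same point of view.
\end{abstract}

\maketitle
\centerline{\noindent AMS Subject Classification (2010): 15A69, 15A21, 20B35}

\section{Introduction}

To decompose a tensor product of modules for a cyclic $p$-group in
characteristic~$p$, one must find the Jordan form of a tensor product of Jordan
blocks. Norman~\cite{Norman} recorded the answer as a permutation. The
individual permutations depend on $p$ in an intricate way, but the groups they
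generate have a simple structure, and our aim is to give a simple reason for it.

Throughout, $F$ is a field of characteristic $p>0$ and $[r]=\{1,\dots,r\}$. Let
$N_r$ be the $r\times r$ matrix with ones on the superdiagonal and zeros
elsewhere, and put $J_r=I+N_r$. For $r\le s$, the Jordan block sizes of
$J_r\otimes J_s$ form a partition $\lambda(r,s,p)$ of $rs$, and this determines
Norman's permutation $\pi(r,s,p)$ of $[r]$. Algorithms for finding
$\lambda(r,s,p)$ were given by Renaud~\cite{Renaud} and by Iima and
Iwamatsu~\cite{II}, among others.

Glasby, Praeger and Xia~\cite{GPX} proved that the group $G(r,p)$ generated by
the $\pi(r,s,p)$ with $s\ge r$ is a wreath product of a symmetric group and a
dihedral group (Theorem~\ref{T:wreath} below). Their proof, the only earlier one
known to us, draws on both of these algorithms, on the periodicity, duality and
$p$-multiple theorems of~\cite{GPX1}, and on the theorem about $p$-parts
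in~\cite{GPX2}. With these tools they compute five Norman permutations. From the
five they build a diagonal copy of the symmetric group and, by an identity found
with a computer, a transposition.

The proof given here needs only the Smith normal form and the identity
$(X-Y)^p=X^p-Y^p$. The point is that the block sizes of $J_r\otimes J_s$ can be
read from \emph{either} of the polynomial matrices
\[
  (tI-N_r)^s\qquad\textup{and}\qquad(tI-N_s)^r.
\]
If a power $b$ of $p$ divides $r$, then the second matrix involves only $t^b$,
and this bounds $G(r,p)$ from above. Passing from the first matrix to the second
gives three Norman permutations almost by inspection. Two are reflections of a
regular $r$-gon, and the third is a reflection multiplied by a transposition.
These three generate the wreath product.

Several ingredients come from earlier work. The model $F[x,y]/(x^r,y^s)$ for the
tensor product, with operator $x+y$, is used in~\cite{II} and
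\cite[\S2]{GPX1}, and eliminating one variable to get a relation matrix is a
standard device. Our three permutations are among the five of~\cite{GPX}, and
the idea of looking for the transposition $(1,b+1)$ is taken from
\cite[Lemma~7.5]{GPX}. What we add is the direct way of computing these
permutations, and the use of an $r$-cycle in place of the diagonal subgroup.

The results are stated in Section~\ref{S:main}. Section~\ref{S:perm} introduces
the two matrices and checks that $\pi(r,s,p)$ is a permutation.
Section~\ref{S:values} carries out the calculations, and Section~\ref{S:groups}
proves Theorem~\ref{T:wreath}. None of the papers above is relied on in the
proofs. Section~\ref{S:triv}, which plays no part in the proof of
Theorem~\ref{T:wreath}, treats the other result of~\cite{GPX}, the criterion for
$\pi(r,s,p)$ to be trivial.

\section{The main results}\label{S:main}

Permutations act on the right and are multiplied from left to right.

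\begin{definition}\label{D:pi}
Let $1\le r\le s$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the parts of
$\lambda(r,s,p)$. The \emph{Norman permutation} $\pi=\pi(r,s,p)$ is given by
\begin{equation}\label{E:pi}
  n^{\pi}=r+s+1-n-\lambda_n\qquad\textup{for $n\in[r]$.}
\end{equation}
We write $G(r,p)=\langle\,\pi(r,s,p)\mid s\ge r\,\rangle\le\Sy_r$.
\end{definition}

Proposition~\ref{P:perm} shows that this definition makes sense, and that
$\pi^2=1$.

Write $r=ab$, where $b$ is a power of $p$ and $p\nmid a$. The \emph{dihedral
group} $\D_b$ consists of the permutations $j\mapsto\pm j+c$ of $\Z/b\Z$; thus
$\D_b=\Sy_b$ when $b\le2$. The residue classes modulo $b$ divide $[r]$ into sets
$\Omega_1,\dots,\Omega_b$ of size~$a$. We realise $\Sy_a\wr\D_b$ as the group of
all permutations of $[r]$ that permute these classes according to some element
of~$\D_b$. Its \emph{base group}
$\Sym(\Omega_1)\times\cdots\times\Sym(\Omega_b)$ is the kernel of the action on
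the classes.

The first sentence of the conclusion below is \cite[Theorem~2.5]{GPX}.

\begin{theorem}\label{T:wreath}
Let $p$ be a prime, and let $r\ge1$ have $p'$-part $a$ and $p$-part $b$. Then
\[
  G(r,p)=\Sy_a\wr\D_b\cong G(a,p)\wr G(b,p).
\]
Moreover, for any power $q$ of $p$ with $q\ge r$, this group is generated by
$\pi(r,q,p)$, $\pi(r,q+1,p)$ and $\pi(r,q+b+1,p)$.
\end{theorem}

By~\eqref{E:pi}, we have $\pi(r,s,p)=1$ exactly when $\lambda_n=r+s+1-2n$ for all
$n\in[r]$, in which case $\lambda(r,s,p)$ is called \emph{standard}.
Barry~\cite{Barry} determined when this happens, and the following form of his
result is \cite[Theorem~2.3]{GPX}. We write $n_{\bmod\ell}$ for the least
nonnegative residue of $n$ modulo~$\ell$.

\begin{theorem}\label{T:triv}
Let $1\le r\le s$ and $m=\lceil\log_pr\rceil$. Then $\pi(r,s,p)=1$ if and only
if one of the following holds:
\begin{enumerate}[{\rm (i)}]
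\item $r=1$;
\item $2\le r\le p$ and $(s-r+1)_{\bmod p}\le p+2-2r$;
\item $p=2$, $r=3$ and $s\equiv2\pmod4$;
\item $p$ is odd, $r>p$, and with $Q=p^{m-1}$ we have
\[
  r_{\bmod Q},\,s_{\bmod Q}\in\left\{\frac{Q-1}2,\frac{Q+1}2\right\},\qquad
  2\left\lfloor\frac rQ\right\rfloor+
  \left\lfloor\frac{(s-r+1)_{\bmod p^m}}Q\right\rfloor\le p-1.
\]
\end{enumerate}
\end{theorem}

\section{Norman permutations}\label{S:perm}

For $r,s\ge1$, let $A=F[x,y]/(x^r,y^s)$, graded by total degree. We make $A$ an
$F[t]$-module by letting $t$ act as $x+y$. Multiplication by $(1+x)(1+y)$ has
matrix $J_r\otimes J_s$ relative to the monomial basis. The algebra automorphism
$x\mapsto x$, $y\mapsto(1+x)y$ of $A$ takes $1+x+y$ to $(1+x)(1+y)$. Therefore
\begin{equation}\label{E:module}
  A\cong\bigoplus_n F[t]/(t^{\lambda_n}),
\end{equation}
where the $\lambda_n$ are the Jordan block sizes of $J_r\otimes J_s$.

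The \emph{invariant factors} of a nonsingular matrix over $F[t]$ are the monic
diagonal entries of its Smith normal form. Those different from $1$ determine,
and are determined by, the cokernel of the matrix.

\begin{lemma}\label{L:two}
Let $r,s\ge1$. For each of the matrices $(tI-N_r)^s$ and $(tI-N_s)^r$, the
invariant factors different from $1$ are the powers $t^{\lambda_n}$
in~\eqref{E:module}.
\end{lemma}

\begin{proof}
With $t=x+y$, the ring $F[x,y]/(x^r)$ is a free $F[t]$-module with basis
$1,x,\dots,x^{r-1}$. Multiplication by $y^s=(t-x)^s$ has matrix $(tI-N_r)^s$ and
cokernel~$A$. Interchanging the roles of $x$ and $y$ shows that $(tI-N_s)^r$ also
has cokernel~$A$.
\end{proof}

The next result is known: see \cite[Lemma~3]{Norman} for the permutation
property and \cite[Theorem~4.1]{GPX} for the reversals. We include a proof so
that Definition~\ref{D:pi} rests on nothing external.

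\begin{proposition}\label{P:perm}
If $1\le r\le s$, then $\lambda(r,s,p)$ has exactly $r$ parts, and~\eqref{E:pi}
defines a permutation $\pi$ of $[r]$. Moreover, $[r]$ is a disjoint union of
intervals each of which is reversed by $\pi$, so $\pi^2=1$.
\end{proposition}

\begin{proof}
Let $M_n$ be the $F[t]$-submodule of $A$ generated by $1,x,\dots,x^{n-1}$, so
that $M_0=0$ and $M_r=A$. For $n\in[r]$, let $\ell_n\ge0$ be least such that
$t^{\ell_n}x^{n-1}\in M_{n-1}$. Then $M_n/M_{n-1}\cong F[t]/(t^{\ell_n})$, and
multiplying by $x$ shows that $\ell_1\ge\cdots\ge\ell_r$. By homogeneity,
$t^{\ell_n}x^{n-1}=\sum_{i<n}c_it^{\ell_n+n-i}x^{i-1}$ for some $c_i\in F$. Thus
\[
  e_n=x^{n-1}-\sum_{i<n}c_it^{n-i}x^{i-1}
\]
is homogeneous of degree $n-1$, is killed by $t^{\ell_n}$, and generates
$M_n/M_{n-1}$. It follows that $M_n=M_{n-1}\oplus F[t]e_n$, and that the elements
$t^je_n$ with $n\in[r]$ and $0\le j<\ell_n$ form a basis of~$A$. Counting this
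basis and the monomial basis by degree gives
\[
  \sum_{n=1}^rz^{n-1}\frac{1-z^{\ell_n}}{1-z}
  =\sum_{n=1}^rz^{n-1}\frac{1-z^{s}}{1-z},
  \qquad\textup{so}\qquad
  \sum_{n=1}^rz^{n+\ell_n}=\sum_{n=1}^rz^{n+s}.
\]
Hence the numbers $n+\ell_n$ are $s+1,\dots,s+r$ in some order. In particular
$\ell_r\ge s+1-r>0$, so $\lambda(r,s,p)=(\ell_1,\dots,\ell_r)$
by~\eqref{E:module}, and $\pi$ is a permutation.

As $\lambda_n\ge\lambda_{n+1}$, the sequence $1^\pi,2^\pi,\dots,r^\pi$ falls by
at most $1$ at each step. If it rises from a value, it cannot later go below that
value without repeating it. So it does not rise before reaching $1$, and it must
begin $k,k-1,\dots,1$ for some~$k$. Now apply the same argument to the remaining
terms.
\end{proof}

\section{A congruence and three explicit permutations}\label{S:values}

In this section and the next, $r=ab$ and $q$ are as in Theorem~\ref{T:wreath}.
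Since $b$ and $q$ are powers of $p$, and $N_r^q=0$, we have
\begin{equation}\label{E:frob}
  (tI-N_k)^r=(t^bI-N_k^b)^a\quad\textup{for $k\ge1$,}\qquad\textup{and}\qquad
  (tI-N_r)^q=t^qI.
\end{equation}

\begin{lemma}\label{L:cong}
For all $s\ge r$ and $n\in[r]$, we have $n^{\pi(r,s,p)}\equiv s+1-n\pmod b$.
\end{lemma}

\begin{proof}
By~\eqref{E:frob}, the entries of $(tI-N_s)^r$ lie in the principal ideal domain
$F[t^b]$. Its Smith normal form over this ring is also its Smith normal form over
$F[t]$. So Lemma~\ref{L:two} gives $t^{\lambda_n}\in F[t^b]$, that is,
$b\mid\lambda_n$. Now use~\eqref{E:pi}.
\end{proof}

For $k\ge0$ put $\pi_k=\pi(r,q+k,p)$, and let $\rho_k\in\Sy_r$ be the reflection
defined by
\[
  n^{\rho_k}\equiv k+1-n\pmod r.
\]

\begin{lemma}\label{L:three}
We have $\pi_0=\rho_0$ and $\pi_1=\rho_1$. If $a>1$, then
$\pi_{b+1}=(1,b+1)\,\rho_{b+1}$.
\end{lemma}

\begin{proof}
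The determinant of $(tI-N_r)^k$ is a power of $t$, so its invariant factors are
$t^{\mu_1},\dots,t^{\mu_r}$ for some $\mu_1\ge\cdots\ge\mu_r\ge0$.
By~\eqref{E:frob}, $(tI-N_r)^{q+k}=t^q(tI-N_r)^k$. Hence the parts of
$\lambda(r,q+k,p)$ are $q+\mu_n$ by Lemma~\ref{L:two}, and~\eqref{E:pi} gives
\begin{equation}\label{E:shift}
  n^{\pi_k}\equiv k+1-(n+\mu_n)\pmod r.
\end{equation}
If $k=0$, then every $\mu_n$ is $0$, so $\pi_0=\rho_0$. If $k\ge1$, then
Lemma~\ref{L:two} lets us read the nonzero $\mu_n$ from the $k\times k$ matrix
$(tI-N_k)^r$. For $k=1$ this matrix is $(t^r)$, so
$(\mu_1,\dots,\mu_r)=(r,0,\dots,0)$ and $\pi_1=\rho_1$.

Suppose that $a>1$ and $k=b+1$. Then $E=N_k^b$ has a $1$ in position $(1,b+1)$
and zeros elsewhere, and $E^2=0$. By~\eqref{E:frob},
\[
  (tI-N_k)^r=(t^bI-E)^a=t^rI-at^{r-b}E.
\]
After reordering the basis, this is the direct sum of $t^rI_{b-1}$ and
\[
  \begin{pmatrix}t^r&-at^{r-b}\\0&t^r\end{pmatrix}.
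\]
As $p\nmid a$, the entries of this $2\times2$ matrix have greatest common divisor
$t^{r-b}$. Its determinant is $t^{2r}$, so its invariant factors are $t^{r-b}$
and $t^{r+b}$. Therefore
\[
  (\mu_1,\dots,\mu_r)=(r+b,\underbrace{r,\dots,r}_{b-1},r-b,0,\dots,0).
\]
Modulo $r$, the map $n\mapsto n+\mu_n$ is thus the transposition $(1,b+1)$, and
the last assertion follows from~\eqref{E:shift}.
\end{proof}

\section{The groups \texorpdfstring{$G(r,p)$}{G(r,p)}}\label{S:groups}

\begin{proof}[Proof of Theorem~\ref{T:wreath}]
Put $H=\langle\pi_0,\pi_1,\pi_{b+1}\rangle$. By Lemma~\ref{L:cong},
\[
  H\le G(r,p)\le\Sy_a\wr\D_b.
\]
By Lemma~\ref{L:three}, $H$ contains $\rho_0$ and the $r$-cycle
$\sigma=\rho_0\rho_1=(1,2,\dots,r)$. These two elements induce generators of
$\D_b$ on the residue classes. So all three groups are equal provided that $H$
contains the base group.

If $a=1$, the base group is trivial. Let $a>1$. Then $H$ contains
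$\rho_{b+1}=\rho_0\sigma^{b+1}$, and so it contains
$\pi_{b+1}\rho_{b+1}=(1,b+1)$ by Lemma~\ref{L:three}. Conjugating by powers of
$\sigma$ gives $(n,n+b)\in H$ for $1\le n\le r-b$. These transpositions
interchange consecutive members of the sets $\Omega_j$, so they generate the base
group.

Thus $H=G(r,p)=\Sy_a\wr\D_b$. Applying this with $a$ and with $b$ in place of $r$
gives $G(a,p)=\Sy_a$ and $G(b,p)=\D_b$, which completes the proof.
\end{proof}

\begin{remark}
Two involutions generate a dihedral group, so the number three in
Theorem~\ref{T:wreath} cannot be lowered in general. For example,
$G(4,3)=\Sy_4$ is not generated by two Norman permutations.
\end{remark}

\section{Trivial Norman permutations: proof of
\texorpdfstring{Theorem~\ref{T:triv}}{Theorem 2.3}}\label{S:triv}

In~\cite{GPX}, Theorem~\ref{T:triv} is deduced from Barry's
classification~\cite{Barry}. An equivalent result, phrased in terms of the strong
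Lefschetz property of $A$, was obtained from the theory of syzygy gaps by
Cook~\cite{Cook} for $p=2$ and by Nicklasson~\cite{Nicklasson} for odd~$p$.
Conditions~\eqref{E:large} and~\eqref{E:small} below correspond to those of
\cite[Proposition~3.6]{Nicklasson}. We reach them by counting multiples of prime
powers in a product formula. For earlier uses of such determinants, see~\cite{II}
and~\cite{LZ}.

We quote one classical identity. For $1\le n<r\le s$,
\begin{equation}\label{E:det}
  \Delta_n:=\det\left(\binom{s}{n+j-i}\right)_{1\le i,j\le r-n}
  =\prod_{i=1}^{n}\prod_{j=1}^{r-n}\frac{s-n+i+j-1}{i+j-1}.
\end{equation}
Both sides equal the Schur polynomial of the rectangle with $n$ rows and $r-n$
columns, in $s$ variables all set equal to $1$. This follows from the dual
Jacobi--Trudi and hook-content formulas
\cite[Chapter~I, (3.5) and \S3, Example~4]{Macdonald}.

\begin{lemma}\label{L:minor}
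The partition $\lambda(r,s,p)$ is standard if and only if $p\nmid\Delta_n$ for
all $n\in[r-1]$.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $(tI-N_r)^s$ is $(-1)^{j-i}\binom s{j-i}t^{s+i-j}$. So each
$k\times k$ minor is a scalar multiple of $t^e$, where $e$ is $ks$ plus the sum
of the row indices minus the sum of the column indices. We have
$e\ge k(s-r+k)$, with equality only for the top right minor, and for $k<r$ the
scalar of that minor is $\pm\Delta_{r-k}$. By Lemma~\ref{L:two}, the greatest
common divisor of the $k\times k$ minors is
$t^{\lambda_{r-k+1}+\cdots+\lambda_r}$. Hence $p\nmid\Delta_{r-k}$ if and only if
the $k$ smallest parts have sum $k(s-r+k)$. This is the corresponding sum for the
standard partition, and both partitions have total $rs$.
\end{proof}

From now on $q$ ranges over $p,p^2,p^3,\dots$. Given $n\in[r-1]$, put
\[
  u=n_{\bmod q},\qquad v=(r-n)_{\bmod q},\qquad w=(s-n)_{\bmod q},\qquad
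  \nu=u+v+w.
\]
Call $n$ \emph{$q$-bad} if $uvw\ne0$ and $q<\nu<2q$.

\begin{lemma}\label{L:bad}
The prime $p$ divides $\Delta_n$ if and only if $n$ is $q$-bad for some $q$.
\end{lemma}

\begin{proof}
Let $f_q$ be the number of numerators in~\eqref{E:det} divisible by $q$, less the
number of denominators divisible by~$q$. The exponent of $p$ in $\Delta_n$ is
$\sum_qf_q$. So it suffices to show that $f_q>0$ if $n$ is $q$-bad, and $f_q=0$
otherwise.

Any $q$ consecutive values of $i$, or of $j$, contribute equally to the two
counts, so we may restrict to $1\le i\le u$ and $1\le j\le v$. The number of such
pairs with $i+j-1=c$ is $g(c)=\max\{0,\min\{c,u,v,u+v-c\}\}$, and
\[
  f_q=g(q-w)+g(2q-w)-g(q).
\]
If $\nu\le q$, all three terms vanish. If $\nu\ge2q$, then
$f_q=(q-w)+(\nu-2q)-(u+v-q)=0$. If $q<\nu<2q$, then $g(2q-w)=0$ and
\[
  f_q=\begin{cases}
  \min\{q-w,\,u,\,v,\,\nu-q\}&\textup{if $u+v\le q$,}\\
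  \min\{2q-\nu,\,q-v,\,q-u,\,w\}&\textup{if $u+v>q$.}
  \end{cases}
\]
Here $w>0$ in the first case and $u,v>0$ in the second. So in both cases
$f_q\ge0$, with equality exactly when $uvw=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:triv}]
The case $r=1$ is clear, so let $r\ge2$. By Lemmas~\ref{L:minor}
and~\ref{L:bad}, we must decide when no $n\in[r-1]$ is $q$-bad for any $q$.

Suppose first that $q\ge r$. Then $u=n$ and $v=r-n$, so $n$ is $q$-bad exactly
when $w>q-r$, that is, when $q$ divides one of $s-n+1,\dots,s-n+r-1$. Thus there
is no $q$-bad $n$ if and only if $q$ divides none of $s-r+2,\dots,s+r-2$, or
equivalently
\begin{equation}\label{E:large}
  (s-r+1)_{\bmod q}\le q+2-2r.
\end{equation}
If this holds for $q=p^m$, then it holds for all larger $q$.

Suppose next that $q<r$, so that $u$ takes every value in $\{0,\dots,q-1\}$. Let
$\alpha\le\beta$ be the numbers $r_{\bmod q}$ and $s_{\bmod q}$ in increasing
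order. Then $uvw\ne0$ precisely in the three ranges of Table~\ref{Tab}, which
shows when $n$ is $q$-bad.

\begin{table}[ht]
\caption{The $q$-bad residues when $q<r$.}\label{Tab}
\begin{tabular}{ccc}\toprule
Range of $u$ & $\nu$ & $q$-bad values in this range\\ \midrule
$0<u<\alpha$ & $\alpha+\beta-u$ & $0<u<\alpha+\beta-q$\\
$\alpha<u<\beta$ & $\alpha+\beta-u+q$ & $\alpha<u<\beta$\\
$\beta<u<q$ & $\alpha+\beta-u+2q$ & $\alpha+\beta<u<q$\\ \bottomrule
\end{tabular}
\end{table}

Hence there is no $q$-bad $n$ if and only if
\begin{equation}\label{E:small}
  \beta-\alpha\le1\qquad\textup{and}\qquad|\alpha+\beta-q|\le1.
\end{equation}

We conclude that $\pi(r,s,p)=1$ if and only if~\eqref{E:large} holds for $q=p^m$
and~\eqref{E:small} holds for $q=p,\dots,p^{m-1}$. For $m=1$ this is~(ii). Assume
that $m\ge2$, and put $Q=p^{m-1}$, so that $r>Q$.

If $p=2$, then~\eqref{E:large} holds for $q=2Q$ exactly when $r=Q+1$ and
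$s\equiv Q\pmod{2Q}$. For $q=Q$ we then have $(\alpha,\beta)=(0,1)$, which
satisfies~\eqref{E:small} exactly when $Q=2$. This is~(iii).

If $p$ is odd, then~\eqref{E:small} says that $\alpha,\beta\in\{(q\pm1)/2\}$, or
equivalently that each of $2r$ and $2s$ is congruent to $\pm1$ modulo~$q$. So it
holds for $q=p,\dots,Q$ if and only if it holds for $q=Q$, which is the first
condition in~(iv). Assume this, and write $r=iQ+r_0$ with $r_0=r_{\bmod Q}$, and
$s_0=s_{\bmod Q}$. Since $0\le s_0-r_0+1\le2<Q$, we have
$(s-r+1)_{\bmod p^m}=jQ+s_0-r_0+1$, where
$j=\lfloor(s-r+1)_{\bmod p^m}/Q\rfloor$. Now~\eqref{E:large} for $q=p^m$ reads
\[
  (2i+j)Q+r_0+s_0\le pQ+1.
\]
As $2\le r_0+s_0\le Q+1$, this is equivalent to $2i+j\le p-1$, the second
condition in~(iv).
\end{proof}

\end{document}
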